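\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A short proof of the nonconventional large deviations theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F10; Secondary: 60J05, 60J25}
\keywords{large deviations, nonconventional sums, Doeblin condition}

\begin{abstract}
We give a short elementary proof of the Kifer--Varadhan large deviations
theorem for sums $\sum_{n=1}^NF(X(q_1(n)),\dots,X(q_\ell(n)))$, where $X$
is a Markov chain satisfying Doeblin's condition, $q_1(n)=n$, and the other
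$q_j$ grow faster. It rests on two facts: two-sided bounds on transition
probabilities can be multiplied, and they survive exponential tilting.
We also shorten the proofs of the continuous time and i.i.d.\ versions, and
obtain large deviations for Markov chains with several linear times
$n,2n,\dots,kn$, a case which Kifer and Varadhan postponed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Ergodic averages which sample one orbit at several times
$q_1(n),\dots,q_\ell(n)$ arose in the study of multiple recurrence and,
following \cite{Fu}, are called nonconventional. Their probabilistic
counterparts are the sums
\begin{equation}\label{1.1}
S_N(F)=\sum_{n=1}^NF\big(X(q_1(n)),\dots,X(q_\ell(n))\big),
\end{equation}
where $q_j(n)=jn$ for $j\le k$ and the remaining, ``fast'', times grow at
increasing superlinear rates. Central limit theorems for such sums were
proved in \cite{Ki1} and \cite{KV1}.

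Large deviations for (\ref{1.1}) are due to Kifer and Varadhan \cite{KV}.
Their main result, Theorem 2.1 there, concerns a Markov chain with
Doeblin's condition and $k=1$. Its proof has two parts. First the fast
variables are integrated out one at a time, by a double induction through a
family of intermediate partition functions. Then the existence of the
resulting conventional limit, and its differentiability, are quoted from
large deviations theory for Markov chains and from the theory of positive
operators.

We derive both parts directly from Doeblin's inequality. Comparing
measures instead of partition functions, we replace all the fast variables
by independent ones in a single step. We then observe that the
exponentially tilted chain on $\{0,\dots,N\}$ again satisfies Doeblin's
inequality, uniformly in $N$. Its sums therefore have variance $O(N)$, and
differentiability follows from Taylor's formula. No eigenfunction,
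spectral gap or perturbation theory is needed, and the only large
deviations result used is the G\"artner--Ellis theorem. The whole proof is
in Sections \ref{subsec3.1} and \ref{subsec3.2}.

The rest of the paper is not needed for that proof. It gives short proofs
of the two other first level theorems of \cite{KV}, for continuous time and
for i.i.d.\ variables with arbitrary $k$, and then treats Markov chains
with arbitrary $k$. This last case was deferred in \cite{KV} because of its
technical difficulty, and we know of no proof in the literature. Related
results are in \cite{CCGR} and \cite{CR} for spin systems, and in \cite{Ha}
for moderate deviations. We do not discuss the second level, averaging or
dynamical systems results of \cite{KV}. The reduction there is formulated
more generally than ours in order to cover dynamical systems.

Several ingredients are borrowed. Discarding the first $\ve N$ terms, the
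auxiliary independent variables, and the factorization $n=ab$ in Section
\ref{subsec4.1} come from \cite{KV}. A comparison with independent copies
in total variation appears in \cite{Ki2}, and decoupling of separated
blocks is a standard device for mixing sequences \cite{BD}. Large
deviations under two-sided kernel bounds are classical \cite{INN}.
Variance bounds by contraction go back to Dobrushin \cite{Dob}, and changes
of measure preserving such kernel bounds are used extensively in
\cite{DS}. Lemma \ref{lem4.1} is an explicit form of the Rokhlin lemma for
commuting maps \cite{KW}.

\section{Preliminaries and main results}\label{sec2}

Let $X(n)$, $n\ge0$, be a Markov chain on a Polish space $M$ with
transition probabilities $P(n,x,\cdot)$. Its initial distribution is
arbitrary, and in particular may be a point mass. Functions on $M$ and its
powers are bounded and measurable, $\|g\|=\sup|g|$,
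$\osc g=\sup g-\inf g$ and $\nu(g)=\int g\,d\nu$. For two measures we write
$\nu'\asymp_C\nu$, and say that they agree within the factor $C$, if
$C^{-1}\nu\le\nu'\le C\nu$. We assume the strong Doeblin condition: for
some $n_0\ge1$, $C>1$ and a probability measure $\nu$,
\begin{equation}\label{2.1}
P(n_0,x,\cdot)\asymp_C\nu\quad\text{for all }x\in M.
\end{equation}
The chain then has a unique invariant probability $\mu$ (see \cite{Do}),
and integrating (\ref{2.1}) gives $\mu\asymp_C\nu$.

The functions $q_1,\dots,q_\ell$ are positive, increasing and integer
valued at integers. For some $1\le k\le\ell$ we have $q_j(n)=jn$ when
$j\le k$, while for $j>k$ and every $\gamma>0$,
\begin{equation}\label{2.2}
\lim_{n\to\infty}\big(q_j(n)-q_j(n-1)\big)=\infty,\qquad
\liminf_{n\to\infty}\big(q_j(\gamma n)-q_{j-1}(n)\big)>0.
\end{equation}
For a function $W$ on $M^\ell$ put
\[
\hat W(x)=\int e^{W(x,y)}\,d\mu^{\ell-k}(y),\quad x\in M^k,
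\qquad Q(W)=\lim_{N\to\infty}\frac1N\ln Ee^{S_N(W)},
\]
the latter when the limit exists. We call a family $W_\la$, $\la\in\bbR$,
\emph{differentiable} if for each $\la$ the quotients
$(W_{\la+t}-W_\la)/t$ are uniformly bounded for small $t$ and converge
pointwise as $t\to0$ (see Remark \ref{rem2.5}).

\begin{theorem}[{\cite[Theorem 2.1]{KV}}]\label{thm2.1}
Let $k=1$. For every initial distribution the limit $Q(W)$ exists and
equals $\ln r(W)$, where $r(W)$ is the spectral radius of the operator
\[
Rg(x)=\int P(1,x,dy)\,\hat W(y)g(y)
\]
on bounded measurable functions. If $W_\la$ is a differentiable family,
then $Q(W_\la)$ is differentiable in $\la$. Moreover, with
$J(u)=\sup_\la(\la u-Q(\la F))$, for all closed $K\subset\bbR$ and open
$U\subset\bbR$,
\begin{align}
\limsup_{N\to\infty}\frac1N\ln P\{S_N(F)/N\in K\}&\le-\inf_KJ,\label{2.3}\\
\liminf_{N\to\infty}\frac1N\ln P\{S_N(F)/N\in U\}&\ge-\inf_UJ.\label{2.4}
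\end{align}
\end{theorem}

In continuous time, $X(t)$ is a progressively measurable Markov process
satisfying (\ref{2.1}) with some real $t_0>0$ in place of $n_0$. We take
$q_1(t)=\alpha t$ with $\alpha>0$, and positive increasing $q_j$ such that
for $j\ge2$ and every $\gamma>0$,
\begin{equation}\label{2.5}
\lim_{t\to\infty}\big(q_j(t+\gamma)-q_j(t)\big)=\infty,\qquad
\liminf_{t\to\infty}\big(q_j(\gamma t)-q_{j-1}(t)\big)>0.
\end{equation}
Set $S_T(W)=\int_0^TW(X(q_1(t)),\dots,X(q_\ell(t)))\,dt$ and
$\bar W(x)=\int W(x,y)\,d\mu^{\ell-1}(y)$.

\begin{theorem}[{\cite[Theorem 2.3]{KV}}]\label{thm2.2}
Theorem \ref{thm2.1} holds in continuous time, with $T$ in place of $N$ and
with $r(W)$ the spectral radius of the operator $R^1$ of the semigroup
\[
R^tg(x)=E_x\Big(g(X(\alpha t))\exp\int_0^t\bar W(X(\alpha s))\,ds\Big).
\]
\end{theorem}

We return to discrete time and allow any $k$. Let $1=b_1<b_2<\cdots$ be the
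positive integers with no prime factor greater than $k$, and let
$\rho=\prod_{p\le k}(1-1/p)$, the product being over primes.

\begin{theorem}[{cf.\ \cite[Theorem 2.7]{KV}}]\label{thm2.3}
Let the $X(n)$ be i.i.d. Then $Q(W)$ exists and
\begin{equation}\label{2.6}
Q(W)=\rho\sum_{i\ge1}\frac{\Psi_i-\Psi_{i-1}}{b_i},\qquad
\Psi_i=\ln E\prod_{j=1}^i\hat W\big(X(b_j),X(2b_j),\dots,X(kb_j)\big),
\end{equation}
where $\Psi_0=0$. The functional $Q$ is convex and continuous, it is
differentiable along differentiable families, and
(\ref{2.3}), (\ref{2.4}) hold.
\end{theorem}

\begin{theorem}\label{thm2.4}
For every chain satisfying (\ref{2.1}) and every $k$, the limit $Q(W)$
exists and does not depend on the initial distribution, and
(\ref{2.3}), (\ref{2.4}) hold.
\end{theorem}

No differentiability is asserted in Theorem \ref{thm2.4}.

\begin{remark}\label{rem2.5}
In \cite{KV} the family $W_\la$ is assumed differentiable with bounded
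derivative. Our definition covers both differentiability in the supremum
norm and pointwise differentiability with a derivative bounded locally
uniformly in $\la$. Some such uniformity is necessary. Indeed, let $\ell=1$,
let the $X(n)$ be i.i.d.\ uniform on $(0,1)$, and let
$W_\la(x)=\phi(\la/x)$ with a smooth nonzero $\phi\ge0$ supported in
$[1,2]$. Then $dW_\la/d\la$ is bounded for each $\la$, but
$Q(W_\la)=\ln(1+c\max(\la,0))$ near $0$, with $c>0$. We have also corrected
two misprints: formula (2.8) of \cite{KV} has $r$ for $\ln r$, and (2.20)
there has $g(X(t))$ for $g(X(\alpha t))$.
\end{remark}

We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the
following form. \emph{Suppose that real random variables $Z_N$ have a
finite limit $\La(\la)=\lim N^{-1}\ln Ee^{\la Z_N}$ for every $\la\in\bbR$.
Then $Z_N/N$ satisfies the upper bound (\ref{2.3}) with the rate
$\La^*(u)=\sup_\la(\la u-\La(\la))$. If $\La$ is differentiable, it also
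satisfies the lower bound (\ref{2.4}).} The parameter $N$ may be integer or
real.

\section{Large deviations for Markov processes with one linear time}
\label{sec3}

If a Markov kernel $T$ satisfies $T(x,\cdot)\ge c\nu$ for all $x$, then
$T-c\nu$ is a positive kernel of mass $1-c$, and so
\begin{equation}\label{3.1}
\osc Tg\le(1-c)\osc g.
\end{equation}
In particular, no Markov kernel increases the oscillation.

\subsection{Removing the fast times}\label{subsec3.1}

In this subsection $k$ is arbitrary. Let $Y(n)$ be i.i.d.\ with law
$\mu^{\ell-k}$ and independent of $X$, and put
\[
\xi_n=\big(X(q_1(n)),\dots,X(q_\ell(n))\big),\qquad
\xi_n'=\big(X(n),\dots,X(kn),Y(n)\big).
\]

\begin{lemma}\label{lem3.1}
For each $\ve\in(0,1)$ and all large $N$, the laws of
$(\xi_n)_{\ve N<n\le N}$ and $(\xi'_n)_{\ve N<n\le N}$ agree within the
factor $e^{\ve N}$.
\end{lemma}

\begin{proof}
For $g\ge0$ the function $g_n(x)=\int P(n,x,dy)g(y)$ has $\mu$-mean
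$\mu(g)$, and $0\le g_{n_0}\le C^2\mu(g)$. By (\ref{3.1}),
\[
|g_n-\mu(g)|\le\osc g_n\le(1-C^{-1})^{[n/n_0]-1}C^2\mu(g),\qquad n\ge n_0.
\]
Hence there is $d$ such that $P(n,x,\cdot)$ and $\mu$ agree within the
factor $e^{\ve/\ell}$ for all $x$ and all $n\ge d$.

Let $m=[\ve N]$. By (\ref{2.2}), if $N$ is large and $j>k$, then
$q_j(m)>q_{j-1}(N)$ and $q_j(n)-q_j(n-1)\ge d$ for all $n>m$. So each term
of the list
\[
kN;\quad q_{k+1}(m+1),\dots,q_{k+1}(N);\quad\dots;\quad
q_\ell(m+1),\dots,q_\ell(N)
\]
exceeds the preceding one by at least $d$. Given $X(0),\dots,X(kN)$, the
joint law of the chain at the later times of this list is a product of at
most $\ell N$ transition kernels, each within the factor $e^{\ve/\ell}$ of
$\mu$. Multiplying these bounds proves the lemma.
\end{proof}

The terms with $n\le\ve N$ contribute at most $\ve N\|W\|$ to a sum, so the
logarithms of $E\exp\sum_{n\le N}W(\xi_n)$ and $E\exp\sum_{n\le N}W(\xi'_n)$
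differ by at most $\ve N(1+2\|W\|)$ for large $N$. Integrating out $Y$ we
get
\begin{equation}\label{3.2}
\ln Ee^{S_N(W)}=\ln E\exp\sum_{n=1}^NV\big(X(n),\dots,X(kn)\big)+o(N),
\qquad V=\ln\hat W.
\end{equation}
If $W_\la$ is a differentiable family, then so is $V_\la=\ln\hat W_\la$, by
dominated convergence and the bound
$\|V_{\la+t}-V_\la\|\le\|W_{\la+t}-W_\la\|$.

\subsection{Tilting, and the proof of Theorem \ref{thm2.1}}\label{subsec3.2}

Let $k=1$. For a function $V$ on $M$ put
\[
Rg(x)=\int P(1,x,dy)e^{V(y)}g(y),\qquad z_n=R^n1,\qquad
\Phi_N(V)=\frac1N\ln E\exp\sum_{n=1}^NV(X(n)).
\]
Suppose that $\|V\|\le\beta$, and let $D=Ce^{n_0\beta}$. By (\ref{2.1}),
\begin{equation}\label{3.3}
R^{n_0}(x,\cdot)\asymp_D\nu,\qquad\text{and hence}\qquad
\sup z_n\le D^2\inf z_n\quad\text{for all }n\ge0.
\end{equation}
(For $n<n_0$ use $e^{-n\beta}\le z_n\le e^{n\beta}$.) Since
$e^{N\Phi_N(V)}=Ez_N(X(0))$ and $\|R^N\|=\sup z_N$, the number $\Phi_N(V)$
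converges to $\lim N^{-1}\ln\|R^N\|$, the logarithm of the spectral radius
of $R$. Together with (\ref{3.2}) this proves that $Q(W)=\ln r(W)$.

For differentiability, let $P^V$ be the probability whose density with
respect to $P$ is proportional to $\exp\sum_{n=1}^NV(X(n))$. By the Markov
property, $X(0),\dots,X(N)$ is under $P^V$ a nonhomogeneous Markov chain
with transition operators
\[
T_{ij}g=\frac{R^{j-i}(g\,z_{N-j})}{R^{j-i}z_{N-j}},\qquad0\le i\le j\le N.
\]
The two parts of (\ref{3.3}) show that the tilted chain again satisfies
Doeblin's condition:
\begin{equation}\label{3.4}
T_{i,i+n_0}(x,\cdot)\asymp_{D^4}\nu.
\end{equation}
The upper bound here shows that the linear functional
$\sigma_N(h)=N^{-1}E^V\sum_{n=1}^Nh(X(n))$ satisfies
\begin{equation}\label{3.5}
|\sigma_N(h)|\le D^4\nu(|h|)+n_0\|h\|/N.
\end{equation}
The lower bound and (\ref{3.1}) give, for $i\le j$,
\[
\big|\Cov^V\big(h(X(i)),h(X(j))\big)\big|\le\|h\|\osc T_{ij}h
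\le2\|h\|^2(1-D^{-4})^{[(j-i)/n_0]}.
\]
Summing over $i$ and $j$, we obtain
$\Var^V\sum_{n=1}^Nh(X(n))\le4n_0D^4N\|h\|^2$. Now the function
$s\mapsto\Phi_N(V+sh)$ has derivative $\sigma_N(h)$ at $0$, and its second
derivative is $N^{-1}\Var^{V+sh}\sum_{n=1}^Nh(X(n))$. So Taylor's formula
yields
\begin{equation}\label{3.6}
|\Phi_N(V+h)-\Phi_N(V)-\sigma_N(h)|\le2n_0D^4\|h\|^2
\quad\text{if }\|V\|,\|V+h\|\le\beta.
\end{equation}

Fix $\la$, take $V=V_\la$ and $\beta=\|V\|+1$, and write
$V_{\la+t}=V+th_t$. Then $\|h_t\|\le\kappa$ for some $\kappa$ and all small
$t$, and $h_t\to h$ pointwise. By (\ref{3.5}) and (\ref{3.6}), for small
$t$,
\[
\Big|\frac{\Phi_N(V_{\la+t})-\Phi_N(V_\la)}t-\sigma_N(h)\Big|
\le2n_0D^4\kappa^2|t|+D^4\nu(|h_t-h|)+\frac{2n_0\kappa}N.
\]
Let $N\to\infty$ along a subsequence on which the bounded numbers
$\sigma_N(h)$ converge, and then let $t\to0$. The right hand side tends to
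zero, so $Q(W_\la)$ is differentiable. Taking $W_\la=\la F$ and applying the
G\"artner--Ellis theorem, we get (\ref{2.3}) and (\ref{2.4}). \qed

\subsection{Continuous time}\label{subsec3.3}

Rescaling time, we may assume that $\alpha=1$. Write
$\xi_t=(X(q_1(t)),\dots,X(q_\ell(t)))$. Let $G=\theta(W-\bar W)$ with
$\theta\in\bbR$, where $\bar W$ is evaluated at the first coordinate. Take
$\delta>0$ with $\delta\|G\|\le1$. Since $e^a\le1+a+a^2$ for $|a|\le1$,
\[
\int e^{\delta G(x,y)}\,d\mu^{\ell-1}(y)\le1+\delta^2\|G\|^2.
\]
By (\ref{2.5}), the proof of Lemma \ref{lem3.1} applies to the samples
$\xi_{n\delta-s}$, $1\le n\le N$, uniformly in $s\in[0,\delta]$. Hence so
does (\ref{3.2}), and Jensen's inequality gives
\[
Ee^{S_{N\delta}(G)}\le\frac1\delta\int_0^\delta
E\exp\Big(\delta\sum_{n=1}^NG(\xi_{n\delta-s})\Big)ds
\le e^{N\delta^2\|G\|^2+o(N)}.
\]
As $\delta$ is arbitrarily small, $\limsup T^{-1}\ln Ee^{S_T(G)}\le0$ for
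every $\theta$. By Chebyshev's inequality, for each $\ve>0$ the probability
that $|S_T(W)-S_T(\bar W)|>\ve T$ decays faster than any exponential. Both
integrals are bounded by $T\|W\|$, and therefore
\[
\ln Ee^{S_T(W)}=\ln E\exp\int_0^T\bar W(X(t))\,dt+o(T).
\]
Section \ref{subsec3.2} now applies line by line to $V=\bar W$ and the
semigroup $R^t$, with $t_0$ for $n_0$ and integrals for sums. This proves
Theorem \ref{thm2.2}. \qed

\section{Large deviations with several linear times}\label{sec4}

The case $k=1$ being settled, let $k\ge2$.

\subsection{Independent variables}\label{subsec4.1}

Let $A$ be the set of positive integers with no prime factor $\le k$. It is
periodic and has density $\rho$. Every $n$ is uniquely of the form $ab_i$
with $a\in A$. For a given $a$, the terms $V(X(n),\dots,X(kn))$ with
$n\in\{ab_1,ab_2,\dots\}$ involve only the sequence $(X(ab_i))_{i\ge1}$, and
these sequences are i.i.d.\ as $a$ varies. By telescoping, the logarithm on
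the right of (\ref{3.2}) equals
\[
\sum_{a\in A}\ \sum_{i:\,ab_i\le N}(\Psi_i-\Psi_{i-1})
=\sum_{i\ge1}(\Psi_i-\Psi_{i-1})\,\#\{a\in A:a\le N/b_i\}.
\]
Here $|\Psi_i-\Psi_{i-1}|\le\|W\|$, and the cardinality is at most $N/b_i$
and asymptotic to $\rho N/b_i$. Moreover,
\begin{equation}\label{4.1}
\sum_i\frac i{b_i}\le\sum_{j\le i}\frac1{\sqrt{b_jb_i}}
\le\prod_{p\le k}(1-p^{-1/2})^{-2}<\infty.
\end{equation}
Dividing by $N$, we obtain (\ref{2.6}) by dominated convergence. Along a
differentiable family each $\Psi_i$ is differentiable, with difference
quotients $O(i)$, so (\ref{4.1}) allows us to differentiate (\ref{2.6}) term
by term. Convexity of $Q$ is H\"older's inequality, and
$|Q(W)-Q(W')|\le\|W-W'\|$. The G\"artner--Ellis theorem completes the proof
of Theorem \ref{thm2.3}. \qed

\subsection{Markov chains}\label{subsec4.2}

We cut the chain into almost independent pieces in a way that respects
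multiplication by $2,\dots,k$. For $\Gam\subset\mathbb N$ write
$\Gam^+=\{jg:1\le j\le k,\ g\in\Gam\}$.

\begin{lemma}\label{lem4.1}
For each $\ve>0$ there are finitely many open intervals $I_i\subset(0,1)$,
bounded away from $0$, and finite sets $\Gam_i\subset\mathbb N$ such that:
\begin{itemize}
\item[(a)] the intervals $gI_i$, over all $i$ and $g\in\Gam_i^+$, are
pairwise disjoint;
\item[(b)] those with $g\in\Gam_i$ lie in $(0,1)$ and have total length
greater than $1-\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_m$ be the primes $\le k$, and let $H>k$ be a large
integer. Let $\Gam$ consist of the numbers $g=\prod p_j^{a_j}$ with
$0\le a_j<H-k$. Elements of $\Gam^+$ then have all exponents $a_j<H$. The
numbers $\ln p_j$ are linearly independent over $\mathbb Q$. By Kronecker's
theorem \cite[Theorem 444]{HW}, the vectors $(\tau\ln p_j)_{j\le m}$ with
$\tau>H$ are therefore dense modulo $1$. Choose $\tau>H$ with each
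$\tau\ln p_j$ close to $H^{-j}$ modulo $1$. Then the points $\tau\ln g$,
$g\in\Gam^+$, are close to the distinct multiples $\sum a_jH^{-j}$ of
$H^{-m}$. So we can make their mutual distances modulo $1$ exceed
$c=(1-1/H)H^{-m}$. With
\[
\Omega=\{x>0:\ \tau\ln x\in(0,c)\bmod1\},
\]
the sets $g\Omega$, $g\in\Gam^+$, are disjoint.

In each interval $(e^{-(n+1)/\tau},e^{-n/\tau})$, $n\ge0$, the set $g\Omega$
carries the fraction $c$ of the measure $dx/x$, and hence at least the
fraction $ce^{-1/\tau}$ of the length. So
$(0,1)\cap\bigcup_{g\in\Gam}g\Omega$ has length at least
$(H-k)^mce^{-1/H}$, which exceeds $1-\ve$ for large $H$. Split the
components of $\Omega\cap(0,1)$ at the points $1/g$, $g\in\Gam$, to get
countably many open intervals $I_i$. Put
$\Gam_i=\{g\in\Gam:gI_i\subset(0,1)\}$, and keep a sufficiently large finite
number of the $I_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
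We may assume that $\|F\|\le1$. Fix $\ve\in(0,1)$, the sets of Lemma
\ref{lem4.1}, and a large integer $L>n_0$. Consider the pairs $(i,t)$ with
$t$ an integer and $(tL,(t+1)L]\subset NI_i$. For each $i$ there are
$N|I_i|/L+O(1)$ of them. To such a pair attach the windows
\[
\Delta(i,t,g)=\mathbb Z\cap\big(g(tL+n_0),\,g(t+1)L\big],
\qquad g\in\Gam_i^+.
\]
The larger intervals $(gtL,g(t+1)L]$ are disjoint by (a), and lie in
$(0,kN)$. So there are at most $kN/L$ windows, and each begins more than
$n_0$ steps after the end of the previous one, or after time $0$. Since
$P(n,x,\cdot)\asymp_{C^2}\mu$ for $n\ge n_0$, the joint law of the pieces of
$X$ on the windows agrees within the factor $C^{2kN/L}$ with the law of
independent stationary pieces.

Let $\tilde S_N$ be the sum of $F(\xi_n)$ over all $n$ in the windows with
$g\in\Gam_i$. These $n$ lie in $(\gamma N,N)$ for some fixed $\gamma>0$, and
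their number is
\[
N(1-n_0/L)\sum_i\sum_{g\in\Gam_i}|gI_i|+O(1).
\]
By (b), $|S_N(F)-\tilde S_N|\le\ve N$ when $L$, and then $N$, are large.
Define $\tilde S'_N$ by replacing $\xi_n$ with $\xi_n'$ in $\tilde S_N$, and
the pieces of $X$ with independent stationary ones. Take $L$ so large that
also $C^{2k/L}\le e^{\ve/2}$, and apply Lemma \ref{lem3.1} with
$\min(\gamma,\ve/2)$. For large $N$ the laws of $\tilde S_N$ and
$\tilde S'_N$ then agree within the factor $e^{\ve N}$.

If $n\in\Delta(i,t,g)$ with $g\in\Gam_i$, and $j\le k$, then
$jn\in\Delta(i,t,jg)$. The position of $jn$ in its window is $j$ times that
of $n$ in its own. Hence $\tilde S'_N$ is a sum of independent bounded
variables $\eta_{i,t}$, one for each pair, and the law of $\eta_{i,t}$ is
that of a variable $\eta_i$ depending only on $i$. Thus
\[
\frac1N\ln Ee^{\la\tilde S'_N}\longrightarrow
\La_\ve(\la)=\sum_i\frac{|I_i|}L\ln Ee^{\la\eta_i},
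\]
a smooth convex function which does not depend on the initial distribution.
All limit points of $N^{-1}\ln Ee^{\la S_N(F)}$ are within $\ve(1+|\la|)$ of
$\La_\ve(\la)$. As $\ve$ is arbitrary, $Q(\la F)$ exists, does not depend on
the initial distribution, and satisfies
$|Q(\la F)-\La_\ve(\la)|\le\ve(1+|\la|)$. The G\"artner--Ellis theorem gives
(\ref{2.3}).

For (\ref{2.4}), let $J(u)<\infty$. The function
\[
f(\la)=\la u-\La_\ve(\la)-2\ve|\la|\le J(u)+\ve-\ve|\la|
\]
attains its maximum at some $\la_0$. Then $v=\La_\ve'(\la_0)$ satisfies
$|v-u|\le2\ve$ and $\la_0v=\la_0u-2\ve|\la_0|$. By convexity,
$\La_\ve^*(v)=\la_0v-\La_\ve(\la_0)=f(\la_0)\le J(u)+\ve$. Applying the
G\"artner--Ellis lower bound to $\tilde S'_N$, we obtain
\[
P\{|S_N(F)/N-u|<4\ve\}\ge e^{-\ve N}P\{|\tilde S'_N/N-v|<\ve\}
\ge e^{-N(J(u)+2\ve)+o(N)}.
\]
Since $\ve$ is arbitrarily small, (\ref{2.4}) follows.
\end{proof}

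\end{document}
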